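\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{property}{Property}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\DCcost}{\mathsf{DC\text{-}cost}}

\title{Hierarchical Clusterings and Pairs of Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that minimizing Dasgupta's cost over the hierarchical clusterings of an unweighted graph is NP-hard. H{\o}gemo, Paul and Telle proved this for $n$-vertex graphs of minimum degree at least $n-6$, by a long analysis of local modifications of the clustering tree. We instead sum one elementary inequality over all pairs of triangles. It shows that the maximum cost of the line graph of a cubic graph on $t$ vertices is at most $4t^2$, with equality exactly when the cubic graph is 3-edge-colorable. Hardness of minimization follows, even for $(n-5)$-regular graphs. Summing over pairs also gives a short proof of their second result, that the 6-cycle is min-well-behaved.
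\end{abstract}

\section{Introduction}

A hierarchical clustering describes a data set at all scales at once: the set is split in two, and the parts are split again until only single points remain. Dasgupta~\cite{Das16} turned the search for a good hierarchy into an optimization problem. The data points are the vertices of a similarity graph, and each edge pays its weight times the size of the smallest cluster containing both of its endpoints. The total, called the DC-cost, is to be minimized. For approximation algorithms and related objectives, see~\cite{CC17,CKM+19}.

In this paper we are concerned with the hardness of the problem on \emph{unweighted} graphs. Dasgupta~\cite{Das16} observed that minimizing the cost of a graph amounts to maximizing the cost of its complement. He proved the weighted problem NP-hard by a reduction from a restricted form of not-all-equal satisfiability, in which triangles represent clauses and heavy edges keep each literal apart from its negation. Two later works remove the weights from this reduction. Wang and Wang~\cite[Appendix B.3]{WW18} sketch a modification in which each literal is represented by many vertices; their theorem carries no restriction on degrees. H{\o}gemo, Paul and Telle~\cite{HPT20} keep Dasgupta's graph and obtain hardness for $n$-vertex graphs of minimum degree at least $n-6$. To do so they determine the maximum cost of a disjoint union of prisms, by a normalization procedure that rebuilds an arbitrary tree using three subroutines. The analysis of the last subroutine involves twelve types of splits and a table of 68 coefficients, and some losses must be compensated higher up in the tree.

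We prove their theorem, with a slightly stronger degree condition, without modifying any tree. The reduction maps a cubic graph to the complement of its line graph. The edges of the line graph fall into triangles that cover all vertices equally often, so the size of a cluster can be measured by intersecting it with these triangles. The cost thus becomes a sum over \emph{pairs} of triangles. Each pair obeys a simple bound, and if all these bounds are tight then the tree displays a 3-coloring. The only result we use without proof is the NP-completeness of edge coloring~\cite{Hol81}.

Some ingredients come from the earlier work. Passing to the complement, and using triangles because no split cuts all three of their edges, are ideas of Dasgupta. Expanding the cost into local terms is done, with triples of vertices, by Wang and Wang. Contributions of pairs of components appear in the Balancing step of H{\o}gemo, Paul and Telle, where they measure the effect of a change to the tree.

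The hardness proof consists of Property~\ref{prop:compl}, the reduction in Section~\ref{sec:hard} and the count in Section~\ref{sec:tri}. The results on well-behaved graphs are by-products and are not needed for it.

\section{Preliminaries}

All graphs are finite, simple, nonempty and unweighted. An \emph{HC-tree} of a graph $G=(V,E)$ is a rooted tree $T$ with leaf set $V$ in which every internal node has two children. We identify each node with the set of leaves below it, and call these sets \emph{clusters}. Two clusters are either disjoint or nested. Hence every nonempty $S\subseteq V$ lies in a smallest cluster $C(S)$, and every cluster containing $S$ contains $C(S)$. The cost of $T$ is
$$\DCcost(G,T)=\sum_{e\in E}|C(e)|,$$
where an edge is regarded as the set of its two endpoints.

The following fact lets us work with maximization from now on.

\begin{property}[Dasgupta~\cite{Das16}]\label{prop:compl}
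For every $n$-vertex graph $G$ and every HC-tree $T$ of $G$,
$$\DCcost(G,T)+\DCcost(\overline{G},T)=\tfrac13(n^3-n).$$
\end{property}

\begin{proof}
The left side is $\DCcost(K_n,T)$, which is $0$ for $n=1$. If the children of the root have sizes $a$ and $b$, then by induction it equals $nab+\frac13(a^3-a)+\frac13(b^3-b)=\frac13(n^3-n)$.
\end{proof}

\section{Triangle-regular and Well-behaved Graphs}

We single out a class of graphs on which the maximum cost detects 3-colorability.

\begin{definition}[Triangle-regular graph]
A graph is \emph{triangle-regular with $t$ triangles} if its edges can be partitioned into $t$ triangles so that every vertex lies in the same number $r\geq1$ of them.
\end{definition}

Our main lemma, proved in Section~\ref{sec:tri}, is the following.

\begin{lemma}\label{lem:main}
Let $G$ be an $n$-vertex triangle-regular graph with $t$ triangles. Every HC-tree of $G$ has DC-cost at most $\frac83nt$, and some HC-tree attains this value if and only if $G$ is 3-colorable.
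\end{lemma}

The lemma also bears on a notion introduced by H{\o}gemo, Paul and Telle. Let $G^{(k)}$ denote the disjoint union of $k$ copies of $G$.

\begin{definition}[Well-behaved graph~\cite{HPT20}]
A graph $G$ is \emph{max-well-behaved}, and $\overline G$ is \emph{min-well-behaved}, if for all $k\geq 1$ the maximum DC-cost of $G^{(k)}$ is $k^2$ times that of $G$.
\end{definition}

\begin{corollary}
Every 3-colorable triangle-regular graph is max-well-behaved.
\end{corollary}

\begin{proof}
Passing from $G$ to $G^{(k)}$ preserves both hypotheses and multiplies each of $n$ and $t$ by $k$. Now apply Lemma~\ref{lem:main}.
\end{proof}

The prism $P=\overline{C_6}$ is not triangle-regular, but the same method applies to it. In Section~\ref{sec:prism} we reprove the lemma on which the hardness proof of~\cite{HPT20} rests.

\begin{lemma}[H{\o}gemo, Paul and Telle~\cite{HPT20}]\label{lem:prism}
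For all $k\geq1$, the maximum DC-cost of $P^{(k)}$ is $48k^2$. In particular, $C_6$ is min-well-behaved.
\end{lemma}

\section{NP-Hardness for Unweighted Graphs}\label{sec:hard}

We reduce from the following problem, which Holyer~\cite{Hol81} proved NP-complete.

\begin{definition}[Cubic 3-Edge-Coloring]
Given a 3-regular graph $H$, decide whether its edges can be colored with three colors so that edges sharing an endpoint get different colors.
\end{definition}

\begin{theorem}\label{thm:main}
Given an unweighted graph and an integer $K$, it is NP-complete to decide whether the graph has an HC-tree of DC-cost at most $K$. This holds even for $n$-vertex graphs in which every vertex has exactly $n-5$ neighbors.
\end{theorem}

\begin{proof}
The cost of a given tree is computable in polynomial time, so the problem is in NP.

Let $H$ be a 3-regular graph on $t$ vertices, and let $G$ be its line graph: the vertices of $G$ are the $n=3t/2$ edges of $H$, and two of them are adjacent if they share an endpoint. The three edges at each vertex of $H$ form a triangle of $G$. These $t$ triangles partition $E(G)$, and each vertex of $G$ lies in two of them. So $G$ is triangle-regular and 4-regular, and $\overline G$ is $(n-5)$-regular.

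Now $H$ is 3-edge-colorable if and only if $G$ is 3-colorable. By Lemma~\ref{lem:main}, this holds if and only if $G$ has an HC-tree of cost at least $\frac83nt=4t^2$. By Property~\ref{prop:compl}, this holds if and only if $\overline G$ has an HC-tree of cost at most $K=\frac13(n^3-n)-4t^2$. The pair $(\overline G,K)$ is computable from $H$ in polynomial time.
\end{proof}

\begin{remark}
Holyer's theorem serves only to obtain the degree condition. Without that condition one can start from ordinary 3-colorability of any graph $F$, say with $m\geq1$ edges. Complete each edge to a triangle with a new vertex; each vertex $v$ now lies in $d(v)\leq m$ of these triangles. Take $3p$ copies of the result, where $p=2m+1$, and call the copies of $v$ by the names $v_{h,i}$, for $h\in\mathbb Z_3$ and $i\in\mathbb Z_p$. For all $v$, all $i$ and $1\leq j\leq m-d(v)$, add the triangle $\{v_{0,i},v_{1,i+j},v_{2,i+2j}\}$. As $p$ is odd, any edge of such a triangle determines $v$, $i$ and $j$, so the new graph is triangle-regular with $r=m$. It contains $F$. Conversely, a proper $\mathbb Z_3$-coloring $\chi$ of $F$ extends to the new vertices, and then $v_{h,i}\mapsto\chi(v)+h$ properly colors the whole graph.
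\end{remark}

\section{Summing over Pairs}

\subsection{Pairs of Triangles}\label{sec:tri}

Let $G=(V,E)$ be an $n$-vertex triangle-regular graph. Let $\mathcal A$ be its family of $t$ triangles, regarded as vertex sets, with each vertex in $r$ of them. Counting incidences gives
\begin{equation}\label{eq:size}
r\,|S|=\sum_{B\in\mathcal A}|S\cap B|\qquad\text{for every }S\subseteq V.
\end{equation}
In particular, $rn=3t$.

Fix an HC-tree $T$ of $G$. For $A\in\mathcal A$, put $X_A=C(A)$. One child of $X_A$ contains two vertices $u,v$ of $A$, and the other contains the third vertex $w$. Put $Y_A=C(uv)$, so that $Y_A\subsetneq X_A$; see Figure~\ref{fig:tri}. Since $C(uw)=C(vw)=X_A$, the three edges of $A$ together cost $2|X_A|+|Y_A|$, and every cluster containing two vertices of $A$ contains $Y_A$. For $A,B\in\mathcal A$, possibly overlapping or equal, define
$$c(A,B)=2\,|X_A\cap B|+|Y_A\cap B|.$$

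\begin{figure}[ht]
\centering
\begin{tikzpicture}[dot/.style={circle,fill,inner sep=1.3pt}]
\node[dot,label=above:$X_A$] (x) at (0,0) {};
\node[dot,label=left:$Y_A$] (y) at (-0.7,-0.8) {};
\node[dot,label=below:$u$] (u) at (-1.4,-1.6) {};
\node[dot,label=below:$v$] (v) at (0,-1.6) {};
\node[dot,label=below:$w$] (w) at (1.4,-1.6) {};
\draw[dashed] (x)--(y) (y)--(u) (y)--(v) (x)--(w);
\node[dot,label=above:$V$] (a) at (6,0) {};
\node[dot,label=left:$V_1\cup V_2$] (b) at (5.3,-0.8) {};
\node[dot,label=below:$V_1$] (c) at (4.6,-1.6) {};
\node[dot,label=below:$V_2$] (d) at (6,-1.6) {};
\node[dot,label=below:$V_3$] (e) at (7.4,-1.6) {};
\draw (a)--(b) (b)--(c) (b)--(d) (a)--(e);
\end{tikzpicture}
\caption{Left: the two clusters of a triangle $A=\{u,v,w\}$; dashed lines are paths in $T$. Right: the top of the HC-tree given by a 3-coloring.}
\label{fig:tri}
\end{figure}

\begin{lemma}\label{lem:pair}
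For all $A,B\in\mathcal A$ we have $c(A,B)+c(B,A)\leq16$, with equality only if $Y_A=Y_B$.
\end{lemma}

\begin{proof}
If $B\not\subseteq X_A$ or $A\not\subseteq X_B$, then one term is at most $6$ and the other is at most $9$. Otherwise $X_A=X_B$. Then $Y_A\subsetneq C(B)$, so $Y_A$ does not contain $B$, and $c(A,B)\leq 8$. Equality requires $Y_A$ to contain two vertices of $B$, and hence to contain $Y_B$. Symmetrically $c(B,A)\leq8$, with equality only if $Y_B$ contains $Y_A$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
By \eqref{eq:size} and Lemma~\ref{lem:pair}, summing over all $t^2$ ordered pairs of triangles,
$$r\cdot\DCcost(G,T)=\sum_{A}r\,\bigl(2|X_A|+|Y_A|\bigr)=\sum_{A,B}c(A,B)\leq 8t^2.$$
As $t/r=n/3$, the cost is at most $\frac83nt$.

If equality holds, then by Lemma~\ref{lem:pair} all the $Y_A$ are one and the same cluster $Y$. So every triangle of $\mathcal A$ has one vertex in each child of $Y$ and one in $V\setminus Y$. Every edge lies in such a triangle, so these three sets form a proper coloring of $G$.

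Conversely, let $V_1,V_2,V_3$ be the classes of a proper 3-coloring. Each meets every triangle once, so by \eqref{eq:size} it has size $t/r=n/3$. Split $V$ into $V_1\cup V_2$ and $V_3$, then split $V_1$ from $V_2$, and continue arbitrarily. Each of the $t$ triangles costs $n+n+\frac23n=\frac83n$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Pairs of Prisms}\label{sec:prism}

For $1\leq a\leq5$, any $a$ vertices of $C_6$ span at most $a-1$ edges. Hence any $a$ vertices of the prism span at least $f(a)$ edges, where
$$\bigl(f(0),f(1),\ldots,f(6)\bigr)=(0,0,0,1,3,6,9).$$

\begin{proof}[Proof of Lemma~\ref{lem:prism}]
Three consecutive vertices of $C_6$ span one edge of $P$. Split every copy of $P$ into two such triples at the root, and cut all remaining edges at the two children of the root. This costs $7k\cdot6k+2k\cdot3k=48k^2$.

Now let $T$ be any HC-tree of $P^{(k)}$. For copies $A,B$ of $P$, possibly equal, let $\ell(A,B)$ count the pairs $(e,x)$ where $e$ is an edge of $A$ and $x$ is a vertex of $B$ outside $C(e)$. Then
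$$\DCcost(P^{(k)},T)=9k\cdot6k-\sum_{A,B}\ell(A,B),$$
so it suffices to prove that $\ell(A,B)+\ell(B,A)\geq12$.

Let $Z_1,Z_2$ be the children of $C(A\cup B)$. By symmetry we may assume that $a=|A\cap Z_1|$ is the largest of the four numbers $|A\cap Z_i|$, $|B\cap Z_i|$. Put $b=|B\cap Z_1|$, so that $6-a\leq b\leq a$ and $b\leq5$. Counting only pairs with $e$ inside one child and $x$ in the other, we get
$$\ell(A,B)+\ell(B,A)\geq f(a)(6-b)+f(b)(6-a)+f(6-a)\,b+f(6-b)\,a.$$
The right side is $12$ for $a=b\in\{3,4,5\}$, and $15$ for $(a,b)=(4,3)$. In all other cases except $(a,b)=(6,5)$, its first term alone is at least $12$.

If $(a,b)=(6,5)$, the vertex $z$ of $B$ in $Z_2$ gives nine pairs. We find three more within $A\cup B'$, where $B'=B\setminus\{z\}$. Let $Z$ be a child of $C(A\cup B')$ with $|A\cap Z|\geq3$.
\begin{itemize}
\item If $|A\cap Z|=3$, both children contain an edge of $A$, so each of the five vertices of $B'$ gives a pair.
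\item If $|A\cap Z|\geq4$ and $B'\not\subseteq Z$, a vertex of $B'\setminus Z$ gives at least $f(4)=3$ pairs.
\item If $B'\subseteq Z$, some vertex of $A$ lies outside $Z$, and it gives a pair with each of the six edges of $B'$.\qedhere
\end{itemize}
\end{proof}

\section{Conclusion}

The proof of Theorem~\ref{thm:main} shows that maximizing the DC-cost is NP-hard on 4-regular line graphs. We do not know whether it remains hard on graphs of maximum degree three. Lemma~\ref{lem:main} cannot settle this directly, since the only triangle-regular graphs of degree below four are disjoint unions of triangles.

\end{document}
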